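\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\LC{\mathrm{LC}^{n-1}}
\newcommand\UV{\mathrm{UV}^{n-1}}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Per{\mathcal P}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Minimal homeomorphisms of Menger manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of which compact spaces carry minimal dynamics is solved for Menger manifolds of all dimensions. We show that every compact connected Menger manifold $M$, in particular every universal Menger compactum $\mu^n$, admits a minimal, uniquely ergodic and topologically weakly mixing homeomorphism. It can be chosen arbitrarily close to the identity and so that its product with a prescribed minimal system is minimal. We also prove that $M$ admits a noninvertible minimal map, and that every countably infinite residually finite group acts on $M$ freely and minimally. Since $M$ has no nontrivial circle action, we use a version of the Anosov--Katok method in which each perturbation is made on a new auxiliary space and then transferred to $M$.

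\medskip
\noindent\textbf{Keywords} Minimal homeomorphism $\cdot$ Menger manifold $\cdot$ unique ergodicity $\cdot$ product-minimal space

\noindent\textbf{Mathematics Subject Classification (2020)} Primary 37B05; Secondary 37B45, 54F35
\end{abstract}

\section{Introduction and statement of main results}

A continuous selfmap $f$ of a metric space $X$ is \emph{minimal} if all its forward orbits are dense. For compact $X$, it is \emph{uniquely ergodic} if it has only one invariant Borel probability measure, and (topologically) \emph{weakly mixing} if $f\times f$ is topologically transitive. An action of a group is minimal if all its orbits are dense.

To decide which compact spaces admit minimal homeomorphisms or maps is an old problem \cite{Got}, and complete answers are available for few classes of spaces. In dimension zero the minimal spaces are the finite sets and the Cantor set. Of the two classical universal curves, the Menger curve admits a minimal homeomorphism, a result going back to R.~D.~Anderson (see \cite{And}), while the Sierpi\'nski carpet does not \cite{AO}. The torus and the Klein bottle are the only compact connected surfaces with minimal maps \cite{BOT}.

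In higher dimensions, Fathi and Herman \cite{FH} used the method of Anosov and Katok \cite{AK} to obtain minimal, uniquely ergodic diffeomorphisms of closed connected manifolds with a free circle action. Glasner and Weiss \cite{GW} obtained minimal skew products whose fibres have a large path-connected group of homeomorphisms. Deeley, Putnam and Strung \cite{DPS} constructed minimal continua with prescribed finitely generated cohomology, though not with a prescribed topological type.

Here we settle the problem for the higher-dimensional analogues of the Cantor set and the Menger curve, and for all compact manifolds modelled on them.

\subsection{Menger manifolds and their dynamics}

Fix an integer $n\ge1$. To define the \emph{Menger compactum} $\mu^n$, divide $[0,1]^{2n+1}$ into $3^{2n+1}$ equal cubes, keep those which meet its $n$-skeleton, repeat this in each remaining cube, and so on, and take the intersection. The result is an $n$-dimensional continuum containing a copy of every $n$-dimensional compact metric space. A \emph{$\mu^n$-manifold}, or \emph{Menger manifold}, is a metric space covered by open sets homeomorphic to open subsets of $\mu^n$. \textbf{All Menger manifolds and polyhedra in this paper are compact.}

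The topology of these spaces was worked out by Bestvina \cite{Bes} and Dranishnikov \cite{Dr1}. The only connected $\mu^1$-manifold is the Menger curve. For $n\ge2$ there are infinitely many connected $\mu^n$-manifolds, since they realize the groups $\pi_1,\dots,\pi_{n-1}$ of every connected polyhedron.

The closest earlier work on their dynamics is that of Kato, Kawamura, Tuncali and Tymchatyn \cite{KKTT}. They proved that ergodicity is generic among measure-preserving homeomorphisms of a connected Menger manifold, and so obtained homeomorphisms with \emph{some} dense orbits. We know of no earlier minimal homeomorphism of a Menger manifold of dimension $n\ge2$, even of $\mu^2$.

The methods of \cite{FH,GW} do not apply directly, because the homeomorphism group of $\mu^n$ is totally disconnected \cite{OT}. There are no nontrivial flows or isotopies along which to perturb a map. Zero-dimensional compact groups do act freely on Menger manifolds \cite{Dr2,Sak}, but their orbits are closed and zero-dimensional.

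\subsection{Freely periodic actions}

The group $\Homeo(M)$ of a compact metric space $M$ is Polish in the topology of uniform convergence. The actions of a countable group $\Gamma$ on $M$ form a closed subset of $\Homeo(M)^\Gamma$.

\begin{definition}
An action of $\Gamma$ is \emph{freely periodic} if its kernel $\Lambda$ has finite index and $\Gamma/\Lambda$ acts freely. We write $\Per_\Gamma(M)$ for the set of freely periodic actions on $M$ and $\overline{\Per}_\Gamma(M)$ for its closure.
\end{definition}

The trivial action is freely periodic, so $\overline{\Per}_\Gamma(M)$ is a nonempty Polish space. We identify an action of $\Z$ with its generator. Thus $\Per_\Z(M)$ consists of the homeomorphisms under which all points are periodic with the same least period. A property is \emph{typical} if it holds on a dense $G_\delta$ set.

\subsection{Main results}

\begin{thmA}
Let $M$ be a connected $\mu^n$-manifold. A typical element of $\overline{\Per}_\Z(M)$ is minimal, uniquely ergodic and weakly mixing. In particular, $M$ has such homeomorphisms arbitrarily close to the identity.
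\end{thmA}

No condition on the homotopy groups of $M$ is needed. Note also that the Hilbert cube, which is the infinite-dimensional counterpart of $\mu^n$, has the fixed point property.

A minimal homeomorphism permutes the finitely many components of a Menger manifold cyclically. Conversely, a minimal homeomorphism of $M$ is the first return map of a minimal homeomorphism of $M\times\{1,\dots,k\}$. So we have a full classification.

\begin{corB}
A Menger manifold admits a minimal homeomorphism if and only if its components are pairwise homeomorphic.
\end{corB}

Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS} call a compact space \emph{homeo-product-minimal} if it has the property in the next theorem. They verified it for the Cantor set, odd-dimensional spheres and many other spaces, and showed that some minimal continua lack it.

\begin{thmC}
Let $M$ be a connected $\mu^n$-manifold and $T$ a minimal map of a metrizable space $X$. Then $T\times f$ is minimal for a typical $f\in\overline{\Per}_\Z(M)$.
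\end{thmC}

A minimal homeomorphism does not guarantee a noninvertible minimal map, as the circle shows. It does so on compact topological manifolds of dimension at least two \cite{BK}, and Menger manifolds behave in the same way.

\begin{thmD}
Every connected $\mu^n$-manifold admits a noninvertible map which is minimal and uniquely ergodic.
\end{thmD}

Our method is not tied to the group $\Z$. The last theorem covers $\Z^d$, free groups and all infinite finitely generated linear groups.

\begin{thmE}
Let $M$ be a connected $\mu^n$-manifold and $\Gamma$ a countably infinite residually finite group. A typical action in $\overline{\Per}_\Gamma(M)$ is free and minimal.
\end{thmE}

The Baire category scheme of the proofs comes from \cite{FH}, and conjugation by a slowly traversed path of homeomorphisms comes from \cite{GW}. Pulling back resolutions along coverings is a known way to produce free finite group actions on Menger manifolds. The new step is Proposition~\ref{P:transfer}. It replaces a freely periodic action on $M$, at a given scale, by an action on a PL manifold, where isotopies exist. It then turns a perturbation made with these isotopies into a nearby freely periodic action on $M$ itself, so that the procedure can be repeated at a finer scale.

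Section~\ref{S:prelim} contains the topological tools. In Section~\ref{S:clocks} we introduce slow clocks and prove Proposition~\ref{P:transfer}. Sections~\ref{S:A}--\ref{S:E} are devoted to the four theorems in turn.

\section{Topological preliminaries}\label{S:prelim}

Maps are continuous, and a \emph{compactum} is a compact metric space. Metrics, as well as the uniform distance between maps, are denoted by $d$. An \emph{$\varepsilon$-map} is a map whose fibres have diameters less than $\varepsilon$. We put $\T=\mathbb R/\Z$ and write $\|t\|$ for the distance from $t\in\T$ to $0$. For a real function $u$ on a compactum, $\osc u=\max u-\min u$.

\subsection{Some basic facts on Menger manifolds}

A space is $\LC$ if every neighborhood $O$ of a point contains a neighborhood $O'$ of that point such that all maps $S^i\to O'$, $0\le i<n$, are null-homotopic in $O$. A \emph{$\UV$-map} is a surjection from an $\LC$ compactum onto a compactum for which the same condition holds with fibres in place of points. Its fibres are connected, and the condition is local in the target. The following facts are standard, see \cite{Lac} and \cite[Chapter 2]{Bes}.

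\begin{enumerate}
\item[(U1)] The target of a $\UV$-map is $\LC$. A composition of $\UV$-maps is a $\UV$-map.
\item[(U2)] A surjection of an $\LC$ compactum onto a compactum is a $\UV$-map if its fibres are $(n-1)$-connected polyhedra.
\item[(U3)] A surjection $\pi:X\to Y$ between $\LC$ compacta is a $\UV$-map if and only if it has the following \emph{lifting property}. Given a polyhedral pair $(K,L)$ with $\dim K\le n$, maps $a:L\to X$ and $b:K\to Y$ with $\pi a=b|_L$, and $\eta>0$, there is an extension $\tilde a:K\to X$ of $a$ with $d(\pi\tilde a,b)<\eta$.
\end{enumerate}

We use five results of Menger manifold theory, due to Bestvina \cite{Bes} and Dranishnikov \cite{Dr1}. Accounts can be found in \cite[Chapter 4]{Chi} and \cite{CKT}.

\begin{enumerate}
\item[(M1)] \emph{Characterization.} A compactum is a $\mu^n$-manifold if and only if it is $\LC$, has dimension at most $n$, and has the \emph{disjoint $n$-cells property}: any two maps of $[0,1]^n$ into it can be approximated by maps with disjoint images.
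\item[(M2)] \emph{Existence of resolutions.} Every $\LC$ compactum is the image of a $\mu^n$-manifold under a $\UV$-map.
\item[(M3)] \emph{Uniqueness of resolutions.} If $\pi_i:M_i\to Y$, $i=1,2$, are $\UV$-maps of $\mu^n$-manifolds and $\eta>0$, then there is a homeomorphism $h:M_1\to M_2$ with $d(\pi_2h,\pi_1)<\eta$. In particular, a $\UV$-map between $\mu^n$-manifolds is a uniform limit of homeomorphisms.
\item[(M4)] \emph{Triangulation.} Every $\mu^n$-manifold has a $\UV$-map onto a polyhedron.
\item[(M5)] \emph{Existence of $Z$-arcs.} Every $\mu^n$-manifold $M$ contains an arc $A$ such that each map $[0,1]^n\to M$ can be approximated by maps into $M\setminus A$.
\end{enumerate}

\subsection{Polyhedra and manifolds associated with a finite group action}

The first lemma is a known refinement of (M4). We include a proof, in the spirit of the inverse limit constructions of \cite{Dr1}.

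\begin{lemma}\label{L:fine}
For every $\mu^n$-manifold $N$ and every $\varepsilon>0$ there is a $\UV$-map of $N$ onto a polyhedron which is an $\varepsilon$-map.
\end{lemma}

\begin{proof}
Let $N\to P_0$ be given by (M4). We construct an inverse sequence of polyhedra. Given $P_k$, triangulate it so finely that the images of its simplices in $P_0,\dots,P_k$ have diameters less than $2^{-k}$. Put
\[
P_{k+1}=\Bigl(\bigcup_\sigma \sigma\times\sigma^{(n)}\Bigr)\times[0,1]\subseteq P_k\times P_k^{(n)}\times[0,1],
\]
where $\sigma$ runs over the simplices and the superscript denotes the $n$-skeleton. The bonding map is the first projection. Its fibre over an interior point of a simplex $\sigma$ is the product of $[0,1]$ with the $n$-skeleton of the closed star of $\sigma$. This is $(n-1)$-connected, so the bonding maps are $\UV$-maps by (U2).

Let $N_\infty$ be the inverse limit and $\pi_k:N_\infty\to P_k$ the projections. The diameters of the fibres of $\pi_k$ tend to zero uniformly. Each $\pi_k$ has the lifting property. Indeed, given $a:L\to N_\infty$ and $b_k:K\to P_k$ with $\pi_ka=b_k|_L$, use (U3) to choose successively maps $b_{j+1}:K\to P_{j+1}$, $j\ge k$, extending $\pi_{j+1}a$, so that the projections of $b_{j+1}$ and $b_j$ to each of $P_0,\dots,P_j$ are $2^{-j-2}\eta$-close. These projections converge and define the required $\tilde a$.

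A sufficiently small singular sphere of dimension less than $n$ in $N_\infty$ projects to a sphere bounding a small singular ball in $P_k$. An approximate lift of this ball is small if $k$ is large. Hence $N_\infty$ is $\LC$, and the $\pi_k$ are $\UV$-maps by (U3).

The second coordinate of $\pi_{k+1}(x)$ lies in a common simplex with $\pi_k(x)$. It therefore defines a map $N_\infty\to P_k^{(n)}$ whose fibres are uniformly small for large $k$. Thus $\dim N_\infty\le n$. Finally, given $c_0,c_1:[0,1]^n\to N_\infty$, replace the last coordinate of $\pi_{k+1}c_i$ by the constant $i$ and lift approximately to $N_\infty$. The lifts have disjoint images and, for large $k$, are close to $c_0$ and $c_1$.

By (M1), $N_\infty$ is a $\mu^n$-manifold. By (M3), applied over $P_0$, it is homeomorphic to $N$. Now take $\pi_k$ with $k$ large.
\end{proof}

\begin{lemma}\label{L:manifold}
Every polyhedron $P$ is the image under a $\UV$-map of a closed PL manifold of dimension at least two.
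\end{lemma}

\begin{proof}
Embed $P$ as a full subcomplex of a PL triangulation of $S^m$, where $m\ge\dim P+n+2$. Let $C$ be the full subcomplex spanned by the other vertices. Let $V$ be the set of points $\frac12p+\frac12c$, where $p\in P$ and $c\in C$ lie in a common simplex. This is the boundary of a regular neighborhood of $P$, hence a closed PL manifold of dimension $m-1$ \cite[Chapter 3]{RS}. Map $\frac12p+\frac12c$ to $p$.

Let $p$ be interior to a simplex $\sigma$ of $P$, and let $L$ be the link of $\sigma$ in $S^m$. The fibre over $p$ is homeomorphic to $L\cap C$, which is a deformation retract of $L\setminus P$. Here $L$ is a sphere of dimension at least $n+1$, and $L\cap P$ is empty or has codimension at least $n+2$ in it. By general position, $L\setminus P$ is $(n-1)$-connected. Apply (U2).
\end{proof}

\begin{definition}
Let a finite group $G$ act freely on a connected $\mu^n$-manifold $M$. An \emph{$\varepsilon$-model} of this action is a pair of $G$-equivariant $\UV$-maps
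\[
M\xrightarrow{\ \pi\ }P\xleftarrow{\ r\ }V,
\]
where $P$ is a polyhedron, $V$ is a closed connected PL manifold of dimension at least two, $G$ acts freely on both, and $\pi$ is an $\varepsilon$-map.
\end{definition}

\begin{lemma}\label{L:model}
An $\varepsilon$-model exists for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
The map $M\to N=M/G$ is a covering, so $N$ is a $\mu^n$-manifold. Choose $\delta>0$ such that every subset of $N$ of diameter less than $\delta$ is evenly covered by sheets of diameter less than $\varepsilon$. Let $\bar\pi:N\to\bar P$ be a $\delta$-map from Lemma~\ref{L:fine}. Let $\pi:M\to P$ be the quotient map collapsing each component of each fibre of $M\to N\to\bar P$ to a point.

Every point of $\bar P$ has an open neighborhood $O$ such that $\bar\pi^{-1}(O)$ has diameter less than $\delta$. The fibres of $\bar\pi$ are connected, so over $O$ the map $\pi$ is
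\[
\mathrm{id}\times\bar\pi:G\times\bar\pi^{-1}(O)\to G\times O .
\]
Hence $P\to\bar P$ is a principal $G$-covering, $P$ is a polyhedron, and $\pi$ is an equivariant $\UV$-map and an $\varepsilon$-map.

Apply Lemma~\ref{L:manifold} to $\bar P$ and pull the resulting map back along $P\to\bar P$. This gives $r:V\to P$. The manifold $V$ is connected because $P$ and the fibres of $r$ are connected.
\end{proof}

\subsection{Equivariant isotopies}

Given a model, let $\mathcal H$ be the group of homeomorphisms of $V$ which can be joined to the identity by a path of homeomorphisms commuting with $G$. Every isotopy of $V/G$ starting at the identity lifts to such a path. A \emph{loop} in $\mathcal H$ is a continuous map $t\mapsto H_t$ from $\T$ to $\mathcal H$. Part (b) of the next lemma is a form of the averaging argument of \cite{FH,GW}.

\begin{lemma}\label{L:isotopy}
\begin{enumerate}
\item[(a)] If $v,v'\in V$ lie in different $G$-orbits and $O,O'\subseteq V$ are nonempty and open, then $h(v)\in O$ and $h(v')\in O'$ for some $h\in\mathcal H$.
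\item[(b)] For every $G$-invariant $u\in C(V)$ and $\gamma>0$ there is a loop $H$ in $\mathcal H$ such that the function $v\mapsto\int_\T u(H_tv)\,dt$ has oscillation less than $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By lifting isotopies supported in small balls of $V/G$, we can move a point to any nearby point. Since $V$ is connected, we can thus move $v$ to some $w\in O$. Since $V\setminus Gw$ is connected and dense, we can then move the image of $v'$ into $O'$ while keeping $w$ fixed.

(b) Put $c=\min u+\gamma/2$. We claim that for every Borel probability measure $\nu$ on $V$ there is $h\in\mathcal H$ with $\int u\circ h\,d\nu<c$.

Project $\nu$ and $u$ to the connected PL manifold $V/G$, and triangulate it. Inside each open simplex, of any dimension, choose a concentric closed simplex, so that their union has measure as close to $1$ as we wish. These simplices lie in the interiors of pairwise disjoint PL balls, namely their regular neighborhoods. One isotopy shrinks them towards the centres of the balls, and another moves small neighborhoods of the centres into the open set $\{u<\min u+\gamma/4\}$. Lifting these isotopies proves the claim.

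Consequently the convex hull of $\{u\circ h:h\in\mathcal H\}$ meets the open convex set $D=\{w\in C(V):\max w<c\}$. Otherwise the Hahn--Banach theorem would give a nonzero functional separating them and bounded above on $D$. Such a functional is positive, and after normalization it contradicts the claim.

So some convex combination $\sum_i\lambda_i\,u\circ h_i$ takes all its values in $[\min u,c)$. As $\mathcal H$ is path-connected, we can take a loop which stays at $h_i$ during an arc of length almost $\lambda_i$, for each $i$.
\end{proof}

\section{Slow clocks}\label{S:clocks}

We are going to run through a loop in $\mathcal H$ slowly along each orbit. The position on the loop will be read from an auxiliary space. This space has to be $(n-1)$-connected, so that multiplying by it does not change the associated Menger manifold.

\begin{definition}
A \emph{clock} for a countable group $\Gamma$ is a pair $(E,\theta)$, where $E$ is an $(n-1)$-connected polyhedron with a freely periodic action of $\Gamma$, and $\theta:E\to\T$ is a map. For a finite set $S\subseteq\Gamma$ and $\delta>0$, the clock is \emph{$(S,\delta)$-slow} if $\|\theta(se)-\theta(e)\|<\delta$ for all $s\in S$ and $e\in E$.
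\end{definition}

By a model of a freely periodic action with kernel $\Lambda$ we mean a model of the action of $G=\Gamma/\Lambda$. Then $\Gamma$ acts on $P$ and $V$ through $G$, and diagonally on $V\times E$.

\begin{proposition}\label{P:transfer}
Let $M$ be a connected $\mu^n$-manifold, $\alpha\in\Per_\Gamma(M)$, and $\mathcal U$ a neighborhood of $\alpha$. Let $(\pi,r)$ be an $\varepsilon$-model of $\alpha$ with $\varepsilon$ sufficiently small. Then for every loop $H$ in $\mathcal H$ there are a finite set $S\subseteq\Gamma$ and $\delta>0$ with the following property.

For every $(S,\delta)$-slow clock $(E,\theta)$ and every $\eta>0$ there are $\beta\in\Per_\Gamma(M)\cap\mathcal U$ and an equivariant surjection $\rho:(M,\beta)\to V\times E$ such that
\begin{equation}\label{E:transfer}
d\bigl(\pi(x),\,r(H_{\theta(e)}v)\bigr)<\eta\qquad\text{whenever }\rho(x)=(v,e).
\end{equation}
\end{proposition}

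\begin{proof}
There are a finite set $S$ and $\varepsilon_0>0$ such that $\mathcal U$ contains every freely periodic $\beta$ with $d(\beta_s,\alpha_s)<\varepsilon_0$ for all $s\in S$. Let $\varepsilon\le\varepsilon_0$. By compactness there is $\kappa>0$ such that
\begin{equation}\label{E:kappa}
d(\pi x,\pi y)<3\kappa\quad\Longrightarrow\quad d(x,y)<\varepsilon_0 .
\end{equation}
Given $H$, choose $\delta$ so that $d(rH_t,rH_{t'})<\kappa$ whenever $\|t-t'\|<\delta$.

Let $(E,\theta)$ and $\eta$ be given. We may assume that $\eta<\kappa$ and that each $s\in S$ sends $\eta$-close points of $P$ to $\kappa$-close points. Put
\[
W=V\times E,\qquad \varphi:W\to P,\qquad\varphi(v,e)=r(H_{\theta(e)}v).
\]
The map $\varphi$ is the composition of the homeomorphism $(v,e)\mapsto(H_{\theta(e)}v,e)$, the projection $W\to V$, and $r$. By (U1) and (U2) it is a $\UV$-map. For $w=(v,e)$ we have
\[
\varphi(sw)=r\bigl(H_{\theta(se)}(sv)\bigr),\qquad s\varphi(w)=r\bigl(H_{\theta(e)}(sv)\bigr).
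\]
Since the clock is slow,
\begin{equation}\label{E:almost}
d\bigl(\varphi(sw),s\varphi(w)\bigr)<\kappa\qquad(s\in S,\ w\in W).
\end{equation}

An element of $\Gamma$ fixing a point of $W$ acts trivially on both $V$ and $E$. So $\Gamma$ acts on $W$ through a free action of a finite quotient $G'$, and $W/G'$ is an $\LC$ compactum. By (M2) there are a $\mu^n$-manifold $N'$ and a $\UV$-map $N'\to W/G'$. Form the pullback
\[
M'=N'\times_{W/G'}W .
\]
It is a principal $G'$-covering of $N'$, hence a $\mu^n$-manifold with a freely periodic action $\beta'$ of $\Gamma$. The projection $\rho':M'\to W$ is equivariant. It is a $\UV$-map, because locally over $W$ it is a copy of $N'\to W/G'$.

Now both $\pi:M\to P$ and $\varphi\rho':M'\to P$ are $\UV$-maps. By (M3) there is a homeomorphism $h:M\to M'$ with $d(\varphi\rho'h,\pi)<\eta$. Put $\rho=\rho'h$ and $\beta_g=h^{-1}\beta'_gh$ for $g\in\Gamma$. Then $\beta$ is freely periodic, $\rho$ is an equivariant surjection, and \eqref{E:transfer} holds. For $s\in S$ and $x\in M$, the equivariance of $\pi$ and $\rho$ together with \eqref{E:almost} gives
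\[
d(\pi\beta_sx,\pi\alpha_sx)\le d(\pi\beta_sx,\varphi\rho\beta_sx)+d\bigl(\varphi(s\rho x),s\varphi(\rho x)\bigr)+d(s\varphi\rho x,s\pi x)<3\kappa .
\]
By \eqref{E:kappa}, $\beta\in\mathcal U$.
\end{proof}

We will often use \eqref{E:transfer} in the following form. Let $U\subseteq M$ be nonempty and open. If $\varepsilon$ is small, then $U$ contains a fibre $\pi^{-1}(p)$, and hence the preimage of the ball $B(p,2\eta_0)$ for some $\eta_0>0$. Put $U^*=r^{-1}(B(p,\eta_0))$. This is a nonempty open subset of $V$, independent of the loop and the clock. If $\eta\le\eta_0$, then
\begin{equation}\label{E:star}
\rho(x)=(v,e)\ \text{ and }\ H_{\theta(e)}v\in U^*\quad\Longrightarrow\quad x\in U .
\end{equation}
Whenever sets $U^*$ appear below, $\varepsilon$ and $\eta$ are taken this small. By Lemma~\ref{L:isotopy}(a) and compactness, finitely many sets $h_i^{-1}(U^*)$ with $h_i\in\mathcal H$ cover $V$. A loop in $\mathcal H$ which, for each $i$, equals $h_i$ on some open arc $J_i\subseteq\T$ will be called \emph{adapted to $U$}. Such loops exist because $\mathcal H$ is path-connected.

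\section{Proof of Theorem A}\label{S:A}

Our clocks for $\Z$ live on the unit sphere $S^{2n+1}\subseteq\mathbb C^{n+1}$, on which $\T$ acts freely by $t\cdot z=e^{2\pi it}z$. There is no equivariant map from this sphere to $\T$. The next lemma provides a substitute.

\begin{lemma}\label{L:sphere}
For every $\xi>0$ there is a map $\theta:S^{2n+1}\to\T$ such that, for every $z$, the set $\theta(\T\cdot z)$ is $\xi$-dense in $\T$ and
\[
\Bigl|\int_\T u(\theta(t\cdot z))\,dt-\int_\T u(t)\,dt\Bigr|<\xi
\]
for all $1$-Lipschitz functions $u:\T\to\mathbb R$.
\end{lemma}

\begin{proof}
The function $\tau(t)=2\|t\|$ is $2$-Lipschitz and sends Lebesgue measure on $\T$ to Lebesgue measure on $[0,1]$. Take an integer $m>(2n+2)/\xi$. Writing $z_j=|z_j|e^{2\pi ia_j}$, define
\[
\theta(z)=\sum_{j=0}^n\min\{1,(n+1)|z_j|^2\}\,\tau(m^ja_j)\pmod 1 .
\]
The $j$-th term is taken to be zero if $z_j=0$, and then it is continuous.

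Fix $z$ and choose $k$ with $(n+1)|z_k|^2\ge1$. Replace $z$ by $t_l\cdot z$, where $t_l=l/m^{k+1}$ and $0\le l<m$. The terms with $j>k$ do not change. Each term with $j<k$ changes by at most $2/m$. The $k$-th term becomes $\tau(m^ka_k+l/m)$. So there is $c\in\T$, independent of $l$, with
\[
\bigl\|\theta(t_l\cdot z)-c-\tau(m^ka_k+l/m)\bigr\|\le 2n/m .
\]
It follows that the $m$ points $\theta(t_l\cdot z)$ are $(2n+2)/m$-dense, and that the average of $u$ over them differs from $\int u$ by at most $(2n+2)/m$. The same $k$ works for all points of $\T\cdot z$. Integrating the last estimate over this orbit completes the proof.
\end{proof}

Suppose that $R\in\Per_\Z(M)$ has period $q$, and that $\mathcal U$, a model, a loop $H$ and a map $\theta$ have been chosen, in this order. We also write $R$ for the generator of the action on $V$. Let $a\in(0,1)$ be a rational number whose denominator is a prime $\ell>q$, and let $1\in\Z$ act on $S^{2n+1}$ by $z\mapsto a\cdot z$. Then $(S^{2n+1},\theta)$ is a clock. By uniform continuity of $\theta$, there is $a_0\in(0,1)$ such that it is as slow as Proposition~\ref{P:transfer} requires whenever $a<a_0$. We call such $a$ \emph{admissible}. Admissible numbers are dense in $(0,a_0)$. For each of them the proposition yields $f\in\Per_\Z(M)\cap\mathcal U$ and a surjection $\rho$ satisfying \eqref{E:transfer} and
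\begin{equation}\label{E:orbit}
\rho(x)=(v,z)\quad\Longrightarrow\quad\rho(f^kx)=(R^kv,\,ka\cdot z).
\end{equation}

We first prove minimality, in a stronger form needed for Theorem~C.

\begin{proposition}\label{P:along}
Let $M$ be a connected $\mu^n$-manifold and let $D\subseteq\N$ be infinite. For a typical $f\in\overline{\Per}_\Z(M)$, the set $\{f^kx:k\in D\}$ is dense in $M$ for every $x\in M$.
\end{proposition}

\begin{proof}
For a nonempty open set $U\subseteq M$, the condition
\begin{equation}\label{E:cover}
\bigcup_{k\in D}f^{-k}(U)=M
\end{equation}
is open in $f$ by compactness. Since $M$ has a countable base, it suffices to satisfy it in a given neighborhood $\mathcal U$ of a given $R\in\Per_\Z(M)$, say of period $q$. Passing to an infinite subset, we may assume that all $k\in D$ have the same residue $c$ modulo $q$.

Take a model and a loop $H$ adapted to $U$, with homeomorphisms $h_i$ and arcs $J_i$. Take $\theta$ from Lemma~\ref{L:sphere}, with $\xi$ less than a quarter of the length of every $J_i$. By uniform continuity of $\theta$ there is $\zeta>0$ such that $\theta(A\cdot z)$ meets every $J_i$, for every $z$ and every $\zeta$-dense set $A\subseteq\T$.

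By Weyl's theorem \cite[Chapter 1, Theorem 4.1]{KN}, the sequence $(ka)_{k\in D}$ is uniformly distributed modulo $1$ for almost every real $a$. Fix such a number in $(0,a_0)$. A finite part of its sequence is $\zeta/2$-dense. So $\{ka:k\in D\}$ is $\zeta$-dense for every sufficiently close admissible $a$. Let $f$ and $\rho$ correspond to such an $a$.

Let $\rho(x)=(v,z)$. Choose $i$ with $h_i(R^cv)\in U^*$, and then $k\in D$ with $\theta(ka\cdot z)\in J_i$. Since $R^kv=R^cv$, \eqref{E:orbit} and \eqref{E:star} give $f^kx\in U$. This proves \eqref{E:cover}.
\end{proof}

\begin{thmA}
Let $M$ be a connected $\mu^n$-manifold. A typical element of $\overline{\Per}_\Z(M)$ is minimal, uniquely ergodic and weakly mixing. In particular, $M$ has such homeomorphisms arbitrarily close to the identity.
\end{thmA}

\begin{proof}
Minimality is Proposition~\ref{P:along} with $D=\N$. Below, $\mathcal U$ is an arbitrary neighborhood of some $R\in\Per_\Z(M)$ of period $q$.

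\medskip
\emph{Unique ergodicity.} For $\psi\in C(M)$ and $\gamma>0$ consider the open condition
\begin{equation}\label{E:ue}
\osc\Bigl(\frac1k\sum_{j=0}^{k-1}\psi\circ f^j\Bigr)<9\gamma\qquad\text{for some }k\ge1 .
\end{equation}
It implies that the integrals of $\psi$ against any two $f$-invariant probability measures differ by less than $9\gamma$. Since $C(M)$ is separable, it suffices to satisfy \eqref{E:ue} in $\mathcal U$.

Take an $\varepsilon$-model with $\varepsilon$ so small that $|\psi(x)-\psi(y)|<\gamma$ whenever $d(x,y)<\varepsilon$. Cover $P$ by open sets whose $\pi$-preimages have diameters less than $\varepsilon$. A subordinate partition of unity gives $\psi_0\in C(P)$ with $|\psi-\psi_0\circ\pi|<\gamma$. Put
\[
u(v)=\frac1q\sum_{j=0}^{q-1}\psi_0(r(R^jv)).
\]
By Lemma~\ref{L:isotopy}(b) there is a loop $H$ such that $\Psi(v)=\int_\T u(H_tv)\,dt$ satisfies $\osc\Psi<\gamma$.

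The functions $t\mapsto u(H_tv)$, $v\in V$, are uniformly bounded and equicontinuous. So they can be uniformly $\gamma/3$-approximated by functions with a common Lipschitz constant. Lemma~\ref{L:sphere} with a small $\xi$ therefore gives $\theta$ with
\[
\Bigl|\int_\T u(H_{\theta(t\cdot z)}v)\,dt-\Psi(v)\Bigr|<\gamma\qquad\text{for all }v,z .
\]
For a sufficiently large prime $\ell$, the number $a=1/\ell$ is admissible and the Riemann sums
\[
\Sigma(v,z)=\frac1\ell\sum_{j=0}^{\ell-1}u(H_{\theta(ja\cdot z)}v)
\]
satisfy $|\Sigma(v,z)-\Psi(v)|<2\gamma$ for all $v,z$. Choose $\eta$ so that the values of $\psi_0$ at $\eta$-close points differ by less than $\gamma$, and take the corresponding $f$ and $\rho$.

Let $\rho(x)=(v,z)$. By \eqref{E:transfer} and \eqref{E:orbit},
\[
\bigl|\psi(f^jx)-\psi_0\bigl(r(H_{\theta(ja\cdot z)}R^jv)\bigr)\bigr|<2\gamma .
\]
As $j$ runs from $0$ to $q\ell-1$, each pair of residues modulo $q$ and $\ell$ occurs exactly once. Since every $H_t$ commutes with $R$, the average of the second term is $\Sigma(v,z)$. So the average of $\psi(f^jx)$ is within $4\gamma$ of $\Psi(v)$. This gives \eqref{E:ue} with $k=q\ell$.

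\medskip
\emph{Weak mixing.} For nonempty open sets $U_1,\dots,U_4\subseteq M$ consider the open condition
\[
f^k(U_1)\cap U_2\ne\emptyset\quad\text{and}\quad f^k(U_3)\cap U_4\ne\emptyset\qquad\text{for some }k\ge1 .
\]
Again it suffices to satisfy it in $\mathcal U$. Take a model and points $v\in U_1^*$, $v'\in U_3^*$ in different $R$-orbits. By Lemma~\ref{L:isotopy}(a) there is $h\in\mathcal H$ with $h(v)\in U_2^*$ and $h(v')\in U_4^*$. Take a loop equal to the identity on an open arc $J_0$ and to $h$ on an open arc $J_1$. By Lemma~\ref{L:sphere} there are $\theta$ and $z$ such that $\theta(z)\in J_0$ and $\theta(\T\cdot z)$ meets $J_1$.

Let $a=1/\ell$ be admissible. The numbers $ka$ with $k$ a positive multiple of $q$ run through all multiples of $1/\ell$ in $\T$. So, if $\ell$ is large, $\theta(ka\cdot z)\in J_1$ for one such $k$. Take the corresponding $f$ and $\rho$, and points $x,x'$ with $\rho(x)=(v,z)$ and $\rho(x')=(v',z)$. By \eqref{E:star} and \eqref{E:orbit}, we have $x\in U_1$, $x'\in U_3$, $f^kx\in U_2$ and $f^kx'\in U_4$.

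\medskip
The last assertion follows from the Baire theorem, because the identity belongs to $\Per_\Z(M)$.
\end{proof}

\section{Proof of Theorem C}\label{S:C}

Kolyada, Snoha and Trofimchuk \cite[Proposition 1]{KST2} proved the corresponding statement for the circle by applying Weyl's theorem to return times of one point. We use their argument, with Proposition~\ref{P:along} in the role of that theorem.

\begin{thmC}
Let $M$ be a connected $\mu^n$-manifold and $T$ a minimal map of a metrizable space $X$. Then $T\times f$ is minimal for a typical $f\in\overline{\Per}_\Z(M)$.
\end{thmC}

\begin{proof}
Fix $x_0\in X$ and a countable base $(O_j)$ of neighborhoods of $x_0$. The sets $D_j=\{k\in\N:T^kx_0\in O_j\}$ are infinite. A typical $f$ satisfies the conclusion of Proposition~\ref{P:along} for all of them.

Let $K\subseteq X\times M$ be nonempty, closed and invariant under $T\times f$. Since $M$ is compact, the projection of $K$ to $X$ is closed. It is also invariant, so it equals $X$. Thus $(x_0,y)\in K$ for some $y$. By the choice of $f$, the orbit of this point meets $O_j\times U$ for every $j$ and every nonempty open $U\subseteq M$. Hence $K\supseteq\{x_0\}\times M$. Since $f$ is onto, $K$ contains $\{T^kx_0\}\times M$ for all $k\ge0$, and so $K=X\times M$.
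\end{proof}

\section{Proof of Theorem D}\label{S:D}

We blow up a backward orbit of a minimal homeomorphism. This is a familiar source of noninvertible minimal maps; compare \cite{KST1,BK}. What has to be checked is that the space does not change. For this we use Brown's theorem \cite{Bro}: an inverse limit of copies of a compactum is homeomorphic to that compactum if the bonding maps are uniform limits of homeomorphisms.

\begin{lemma}\label{L:arc}
For every $\mu^n$-manifold $M$ there is a surjection $b:M\to M$ with exactly one nondegenerate fibre, this fibre being a nowhere dense arc.
\end{lemma}

\begin{proof}
Let $A$ be the arc from (M5). It is nowhere dense. The quotient map $M\to M/A$ is a $\UV$-map by (U2), so $M/A$ is $\LC$. Being the one-point compactification of $M\setminus A$, it has dimension $n$.

Given two maps of $[0,1]^n$ into $M/A$, lift them approximately to $M$ by (U3) and move them off $A$ by (M5). Then make their images disjoint by a perturbation so small that they still miss $A$, and project back. This shows that $M/A$ has the disjoint $n$-cells property. By (M1) and (M3), $M/A$ is homeomorphic to $M$.
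\end{proof}

\begin{thmD}
Every connected $\mu^n$-manifold admits a noninvertible map which is minimal and uniquely ergodic.
\end{thmD}

\begin{proof}
Let $f:M\to M$ be given by Theorem~A and $b$ by Lemma~\ref{L:arc}, and let $b^{-1}(x_0)$ be the arc. Put
\[
X_k=\{(x,y_0,\dots,y_k)\in M^{k+2}: b(y_j)=f^jx\text{ for }0\le j\le k\}.
\]
The projection $X_k\to M$ to the first coordinate has one-point fibres, except for arcs over the distinct points $f^{-j}x_0$, $0\le j\le k$. If an open set $O\subseteq M$ contains none of these points other than possibly $f^{-j}x_0$, then the part of $X_k$ over $O$ is homeomorphic to the open set $b^{-1}(f^jO)$. Hence $X_k$ is a $\mu^n$-manifold in which the $k+1$ arcs are nowhere dense.

The natural map $X_{k+1}\to X_k$ collapses a single arc. By (U2) and (M3) it is a uniform limit of homeomorphisms. Since $X_0$ is homeomorphic to $M$, Brown's theorem shows that so is $X=\varprojlim X_k$. Define
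\[
F:X\to X,\qquad F(x,y_0,y_1,\dots)=(fx,y_1,y_2,\dots).
\]
The first projection $p:X\to M$ satisfies $pF=fp$. The map $F$ sends the arc $p^{-1}(x_0)$ to the one-point set $p^{-1}(fx_0)$, so it is not invertible.

Every nonempty open subset of $X$ contains a whole fibre of $p$. Indeed, it contains the preimage of a nonempty open subset of some $X_k$, and the latter has a point outside the $k+1$ arcs. A nonempty closed $F$-invariant set projects onto $M$, because $f$ is minimal. It therefore meets every nonempty open set and equals $X$. Thus $F$ is minimal.

The invariant measure of $f$ has no atoms, and $p$ is one-to-one over the complement of a countable set. So this measure has only one lift to $X$, and $F$ is uniquely ergodic.
\end{proof}

\section{Proof of Theorem E}\label{S:E}

For a general group we replace the sphere, which is a join of $n+1$ circles, by a join of $n+1$ finite sets. The frequencies $1,m,\dots,m^n$ of Lemma~\ref{L:sphere} are replaced by a chain of subgroups.

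\begin{lemma}\label{L:join}
Let $\Gamma$ be countably infinite and residually finite, $\Lambda$ a normal subgroup of finite index, $S\subseteq\Gamma$ finite and $\delta>0$. There is an $(S,\delta)$-slow clock $(E,\theta)$ such that the kernel of the action on $E$ is contained in $\Lambda$, and $\theta(\Lambda e)$ is $\delta$-dense in $\T$ for every $e\in E$.
\end{lemma}

\begin{proof}
Take an integer $m>(n+2)/\delta$ and put $\Lambda_{-1}=\Lambda$. For $j=0,\dots,n$ we construct a normal subgroup $\Lambda_j\subseteq\Lambda_{j-1}$ of finite index in $\Gamma$, a set $F_j\subseteq\Lambda_{j-1}$ of representatives of $\Lambda_{j-1}/\Lambda_j$, and a function $\tau_j:\Gamma/\Lambda_j\to[0,1]$ such that, for every $g$,
\begin{enumerate}
\item[(i)] $|\tau_j(sg)-\tau_j(g)|\le1/m$ for all $s\in S\cup F_0\cup\dots\cup F_{j-1}$;
\item[(ii)] $\tau_j(F_jg)$ is $2/m$-dense in $[0,1]$.
\end{enumerate}

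Let $S_j$ be a finite symmetric set containing the set in (i) and representatives of $\Gamma/\Lambda_{j-1}$. On a quotient of $\Gamma$, consider the graph with edges $\{g,sg\}$, $s\in S_j$. Its degrees are at most $|S_j|$. Since $\Gamma$ is infinite and residually finite, we can take $\Lambda_j$ of index so large that the graph on $\Gamma/\Lambda_j$ has vertices $c_0,\dots,c_m$ at mutual distances greater than $m$. Infinite distances are allowed. Choose any set of representatives $F_j$ and put
\[
\tau_j(g)=\frac1m\max\Bigl\{0,\ \max_{0\le k\le m}\bigl(k-\dist(g,c_k)\bigr)\Bigr\}.
\]
Then (i) holds and $\tau_j(c_k)=k/m$. The set $F_jg$ is a coset of $\Lambda_{j-1}/\Lambda_j$, so for each $k$ it contains a vertex $sc_k$ with $s\in S_j$. This gives (ii).

Let $E$ be the join of $n+1$ copies of $\Gamma/\Lambda_n$. Its points are formal convex combinations $e=\sum_{j=0}^n\lambda_jg_j$, with $g_j$ in the $j$-th copy. It is an $(n-1)$-connected polyhedron, on which $\Gamma/\Lambda_n$ acts freely by left multiplication. Regarding each $\tau_j$ as a function on $\Gamma/\Lambda_n$, define the continuous map
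\[
\theta(e)=\sum_{j=0}^n\min\{1,(n+1)\lambda_j\}\,\tau_j(g_j)\pmod1 .
\]
By (i), $\|\theta(se)-\theta(e)\|\le(n+1)/m<\delta$ for $s\in S$.

Given $e$, choose $k$ with $(n+1)\lambda_k\ge1$, and apply to $e$ the elements of $F_k$. The terms with $j<k$ do not change, since $F_k\subseteq\Lambda_j$. Each term with $j>k$ changes by at most $1/m$, by (i). The $k$-th term runs through a $2/m$-dense subset of $[0,1]$, by (ii). So $\theta(F_ke)\subseteq\theta(\Lambda e)$ is $(n+2)/m$-dense.
\end{proof}

\begin{thmE}
Let $M$ be a connected $\mu^n$-manifold and $\Gamma$ a countably infinite residually finite group. A typical action in $\overline{\Per}_\Gamma(M)$ is free and minimal.
\end{thmE}

\begin{proof}
Fix a nonempty open set $U\subseteq M$ and an element $g_0\ne1$ of $\Gamma$. Consider the actions $\beta$ for which every orbit meets $U$ and $\beta_{g_0}$ has no fixed point. By compactness they form an open set. By the Baire theorem, it suffices to find a freely periodic one in a given neighborhood $\mathcal U$ of a given $\alpha\in\Per_\Gamma(M)$.

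Take a model of $\alpha$ and a loop adapted to $U$, with homeomorphisms $h_i$ and arcs $J_i$. Let $S$ and $\delta$ be given by Proposition~\ref{P:transfer}, and decrease $\delta$ to less than half the length of every $J_i$. Choose a normal subgroup $\Lambda\subseteq\ker\alpha$ of finite index in $\Gamma$ with $g_0\notin\Lambda$. Lemma~\ref{L:join} provides a clock, and Proposition~\ref{P:transfer} then provides $\beta\in\Per_\Gamma(M)\cap\mathcal U$ and $\rho$.

The element $g_0$ has no fixed point in $E$, so $\beta_{g_0}$ has none in $M$. Let $\rho(x)=(v,e)$. Choose $i$ with $h_i(v)\in U^*$ and $g\in\Lambda$ with $\theta(ge)\in J_i$. Since $g$ acts trivially on $V$, we have $\rho(\beta_gx)=(v,ge)$. By \eqref{E:star}, $\beta_gx\in U$.
\end{proof}

\end{document}
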